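\documentclass[11pt]{amsart}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amssymb,stmaryrd}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\CFP}{\mathrm{CFP}}
\newcommand{\IFP}{\mathrm{IFP}}
\newcommand{\Nil}{\mathbf{Nil}}
\newcommand{\Left}{\mathbf{Left}}
\newcommand{\Right}{\mathbf{Right}}
\newcommand{\Pair}{\mathbf{Pair}}
\newcommand{\Amb}{\mathbf{Amb}}
\newcommand{\Fun}{\mathbf{Fun}}
\newcommand{\False}{\mathbf{False}}
\newcommand{\rec}{\mathbf{rec}\,}
\newcommand{\caseof}[1]{\mathbf{case}\ #1\ \mathbf{of}\ }
\newcommand{\sapp}{{\downarrow}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\Am}{\mathbf{A}}
\newcommand{\fix}[1]{\mathbf{fix}\,#1\,.\,}
\newcommand{\val}[1]{\llbracket #1\rrbracket}
\newcommand{\data}{\mathrm{data}}
\newcommand{\st}{\rightsquigarrow}
\newcommand{\pst}{\overset{\mathrm p}{\rightsquigarrow}}
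\newcommand{\Conc}{{\downdownarrows}}
\newcommand{\re}{\mathrel{\mathbf r}}
\newcommand{\R}{\mathbf{R}}
\newcommand{\lam}{\bar\lambda}

\title[Program extraction for Concurrent Fixed Point Logic]
{A simpler proof of the Program Extraction Theorem
 for Concurrent Fixed Point Logic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Berger and Tsuiki showed that a proof of an admissible formula in Concurrent
Fixed Point Logic yields a typed program with McCarthy's choice operator Amb
whose fair computations all converge to realizers of the corresponding
sequential formula. We give a simpler, self-contained proof of this theorem.
The analysis of compact elements in the original proof is replaced by an
induction on truncation depth. Induction and coinduction are each realized by a
single argument, which covers Harrop and non-Harrop predicates alike and needs
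no auxiliary calculus.
\end{abstract}

\maketitle

\section{Introduction}

A program in which two threads race can be trusted only if its result is correct
whichever thread wins. Concurrent Fixed Point Logic ($\CFP$), due to Berger and
Tsuiki \cite{BT22,BT23}, produces such programs from proofs. It adds two
connectives to Intuitionistic Fixed Point Logic ($\IFP$) \cite{BT21}. A
restriction $B|_C$ is realized by an attempt at $B$ that may diverge unless $C$
holds. A formula $\Conc B$ is realized by a race $\Amb(a,b)$ between two attempts
at $B$, in the manner of McCarthy's amb \cite{McC63}.

Let $A^-$ result from $A$ by erasing $\Conc$ and reading $B|_C$ as $C\to B$. The
main result of \cite{BT23} is the \emph{Program Extraction Theorem}: a proof of
an admissible formula $A$ without free predicate variables yields a well-typed
program $M$ all of whose fair computations converge to realizers of $A^-$. It
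combines three facts, in which $\val M$ is the value of $M$ and $\data(a)$ is the
set of elements obtained by resolving the choices in $a$.
\begin{itemize}
\item \emph{Adequacy:} the limit of a fair computation of $M$ lies in
$\data(\val M)$.
\item \emph{Soundness:} $\val M$ realizes $A$.
\item \emph{Faithfulness:} if $a$ realizes $A$, then every $d\in\data(a)$
realizes $A^-$.
\end{itemize}

An example shows what makes the known proof of faithfulness long. Let $B$ specify
a concurrent stream of digits, of type $\fix\alpha\Am(\delta\times\alpha)$, and
consider $\False\to B$. Nothing is known about a realizer of this formula except
its type. So faithfulness includes the statement that resolving choices leads
from $\fix\alpha\Am(\delta\times\alpha)$ into $\fix\alpha\delta\times\alpha$.
Recursive types are least fixed points among subdomains. In order to use
leastness, \cite{BT23} shows that the elements which satisfy a regularity
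condition and whose resolutions all have a given type form a subdomain. This
requires a study of how $\data$ interacts with compact elements and suprema.
However, leastness is not needed. An element has a type as soon as all its finite
truncations do, and these can be checked by induction on their depth
(Lemma~\ref{lem-datatype}).

Soundness is complicated for a different reason. Realizers of Harrop formulas are
erased, so substituting a predicate into an operator can change the shape of its
realizers. The proof in \cite{BT23} adapts the one in \cite{BT21}, which passes
through a second calculus with monotonicity premises and splits (co)induction
according to which predicates are Harrop. We replace the fixed point by a symbol
that has the same type and Harrop status, but whose realizers we may choose. One
short argument then serves all cases (Lemma~\ref{lem-ind}).

We prove all three facts, for the full system and with the definitions of
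\cite{BT23}. Besides the Knaster--Tarski theorem and the standard semantics of
typed $\lambda$-calculus, we import only property (D) of the domain of values,
stated in Section~\ref{sub-values}.

Organization of the paper: Sections~\ref{sec-den} and~\ref{sec-op} describe the
programming language and prove adequacy (Theorem~\ref{thm-adequacy}).
Section~\ref{sec-cfp} defines $\CFP$ and realizability. Section~\ref{sec-pe}
proves soundness, faithfulness and the Program Extraction Theorem
(Theorems~\ref{thm-sound}, \ref{thm-faith} and~\ref{thm-pe}).
Section~\ref{sec-concl} compares the proof with earlier work.

\section{Denotational semantics}\label{sec-den}

\subsection{Programs and types}

The \emph{constructors} $C$ are $\Nil$ (nullary), $\Left,\Right$ (unary) and
$\Pair,\Amb$ (binary). All but $\Amb$ are \emph{data constructors}. Programs and
types are given by
\begin{align*}
M,N &::= u \mid \lambda u.M \mid M\,N \mid M\sapp N \mid \rec M \mid \bot
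  \mid C(\vec M)\mid \caseof M\{\dots;C(\vec u)\to N;\dots\}\\
\rho,\sigma &::= \alpha\mid\one\mid\rho+\sigma\mid\rho\times\sigma\mid
  \rho\Rightarrow\sigma\mid\Am(\rho)\mid\fix\alpha\rho .
\end{align*}
Here $M\sapp N$ is strict application. A case expression has clauses for $\Left$
and $\Right$, or one clause for $\Pair$, or one for $\Amb$. Bound variables of
every sort are chosen fresh.

A type is \emph{determined} if, after its leading $\mathbf{fix}$ binders, it is
$\one$, a sum, a product or a function type. All types are required to be
\emph{regular}. This means that in each part $\Am(\rho)$ the type $\rho$ is
determined, and in each part $\fix\alpha\rho$ the variable $\alpha$ does not
occur to the left of $\Rightarrow$ and $\rho$ is not of the form
$\fix{\beta_1}\cdots\fix{\beta_k}\alpha$ ($k\ge0$).

The \emph{prefix} of a type is the maximal string of $\mathbf{fix}$ binders and
symbols $\Am$ with which it begins. We write $\ell(\rho)$ for its length. By
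regularity, a prefix is never followed by a variable that it binds. Hence the
\emph{unfolding} $\rho[\fix\alpha\rho/\alpha]$ has a shorter prefix than
$\fix\alpha\rho$.

The typing rules are those of the simply typed $\lambda$-calculus with unit, sums
and products, with the following additions. The program $\bot$ has every type;
$M\sapp N$ is typed like $M\,N$; $\rec M:\rho$ if $M:\rho\Rightarrow\rho$; $\Amb$
and its case expression are typed as for pairs, with $\Am(\rho)$ in place of
$\rho\times\rho$; and recursive types may be folded or unfolded anywhere in a
type. All these rules are available in \cite{BT23}.

\subsection{Values and data}\label{sub-values}

Let $D$ be the canonical solution of the domain equation
\[
D=\big(\Nil+\Left(D)+\Right(D)+\Pair(D\times D)+\Amb(D\times D)
   +\Fun(D\to D)\big)_\bot .
\]
Its elements are $\bot$, the $C(\vec a)$, and the $\Fun(f)$ with $f$ continuous.
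Define \emph{truncations} $\pi_n:D\to D$ by $\pi_0a=\bot$, $\pi_{n+1}\bot=\bot$ and
\[
\pi_{n+1}C(a_1,\dots,a_k)=C(\pi_na_1,\dots,\pi_na_k),\qquad
\pi_{n+1}\Fun(f)=\Fun(\pi_n\circ f\circ\pi_n).
\]
The canonical solution has the \emph{minimal invariant property}
\cite{SP82,Pit96}:
\begin{itemize}
\item[(D)] For every $a\in D$, the sequence $(\pi_na)_n$ is increasing and has
supremum $a$.
\end{itemize}

The value $\val M\eta\in D$ in an environment $\eta$ is defined as usual.
Constructors, including $\Amb$, denote themselves, and abstractions denote
elements $\Fun(f)$. If $M$ has the value $\Fun(f)$, then $\rec M$ denotes the
least fixed point of $f$. The value of $M\sapp N$ is that of $M\,N$ if $N$ has a
value other than $\bot$. In the remaining cases, such as applying a non-function
or finding no matching clause, the value is $\bot$.

A \emph{subdomain} is a subset of $D$ that contains $\bot$, is downward closed,
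and is closed under suprema of bounded sets. Given subdomains for the type
variables, every type denotes a subdomain, and we write $a:\rho$ for membership.
Besides $\bot$,
\begin{itemize}
\item $\one$ contains $\Nil$, and $\rho+\sigma$ contains the $\Left(a)$ and
$\Right(b)$ with $a:\rho$, $b:\sigma$;
\item $\rho\times\sigma$ contains the $\Pair(a,b)$ with $a:\rho$, $b:\sigma$, and
$\Am(\rho)$ the $\Amb(a,b)$ with $a,b:\rho$;
\item $\rho\Rightarrow\sigma$ contains the $\Fun(f)$ such that $f$ maps $\rho$
into $\sigma$.
\end{itemize}
The type $\fix\alpha\rho$ denotes the least fixed point of $\alpha\mapsto\rho$ on
subdomains, so it has the same denotation as its unfolding. The usual induction
on typing derivations gives (T) below, and (D) gives (A).
\begin{itemize}
\item[(T)] If $\vec u:\vec\rho\vdash M:\sigma$ and $\eta(u_i):\rho_i$ for all $i$,
then $\val M\eta:\sigma$.
\item[(A)] $a:\rho$ if and only if $\pi_na:\rho$ for all $n$.
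\end{itemize}

Finally, $d\in\data(a)$ is the largest relation that implies one of the following.
\begin{itemize}
\item[(d1)] $d=a$, and $a$ is $\bot$ or of the form $\Fun(f)$.
\item[(d2)] $a=C(\vec a)$ and $d=C(\vec d)$ for a data constructor $C$, and
$d_i\in\data(a_i)$ for all $i$.
\item[(d3)] $a=\Amb(a_1,a_2)$, and either $d\in\data(a_i)$ for some $a_i\ne\bot$,
or $a_1=a_2=d=\bot$.
\end{itemize}

\section{Operational semantics}\label{sec-op}

The arguments of this section follow \cite{Pit96} and \cite{BT23}. They are
included to make the proof complete. Reduction applies to closed programs only.

\subsection{Head reduction}

A \emph{weak head normal form} (w.h.n.f.), denoted $W$, is an abstraction or a
program that begins with a constructor. The relation $\st$ is generated by
\begin{gather*}
(\lambda u.M)N\st M[N/u],\qquad (\lambda u.M)\sapp W\st M[W/u],\qquad
\rec M\st M(\rec M),\\
\caseof{C(\vec M)}\{\dots;C(\vec u)\to N;\dots\}\st N[\vec M/\vec u],
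\qquad L\st\bot .
\end{gather*}
In the last rule, $L$ is $\bot$, $C(\vec M)\,N$, $C(\vec M)\sapp N$, or a case
expression on a w.h.n.f.\ that matches no clause. Steps may be taken inside any
nesting of the contexts $[\,]\,N$, $[\,]\sapp W$, $M\sapp[\,]$ and
$\caseof{[\,]}\{\dots\}$.

Steps preserve values, and a w.h.n.f.\ is irreducible and has a value other than
$\bot$. The contexts are strict, so the last rule applies only in programs with
value $\bot$. The other rules are deterministic. Therefore:
\begin{itemize}
\item[(O)] If $M\st^*W$, then every $\st$-sequence from $M$ is an initial segment
of this reduction.
\end{itemize}
In that case we call $W$ \emph{the} w.h.n.f.\ of $M$.

\begin{lem}\label{lem-whnf}
A closed program $M$ with $\val M\neq\bot$ has a w.h.n.f.
\end{lem}

\begin{proof}
Consider the relations $S$ between $D$ and closed programs for which every set
$\{d\mid d\mathrel SM\}$ contains $\bot$ and is closed under suprema of increasing
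sequences. They form a complete lattice $\mathcal L$. For $R,S\in\mathcal L$, let
$F(R,S)\in\mathcal L$ relate $d$ to $M$ if
\begin{itemize}
\item $d=\bot$, or
\item $d=C(\vec d)$ and $M\st^*C(\vec M)$ with $d_i\mathrel SM_i$ for all $i$, or
\item $d=\Fun(f)$ and $M\st^*\lambda u.L$ with $f(e)\mathrel SL[N/u]$ whenever
$e\mathrel RN$.
\end{itemize}
The map $(R,S)\mapsto(F(S,R),F(R,S))$ is monotone on
$\mathcal L^{\mathrm{op}}\times\mathcal L$, so it has a fixed point $(R,S)$. By
induction on $n$, $d\mathrel RM$ implies $\pi_nd\mathrel SM$. In the only
nontrivial case, $d=\Fun(f)$ and $M\st^*\lambda u.L$, and $e\mathrel RN$ gives in
turn $\pi_ne\mathrel SN$, $f(\pi_ne)\mathrel RL[N/u]$ and
$\pi_nf(\pi_ne)\mathrel SL[N/u]$. So $R\subseteq S$ by (D), and $R=S$ by symmetry.
Call this relation $\lhd$. It equals $F(\lhd,\lhd)$, and by (O) it is invariant
under reduction of its right argument.

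We show by induction on $M$ that $\val M\eta\lhd M\theta$ for every substitution
$\theta$ with $\eta(u)\lhd\theta(u)$ for all free variables $u$ of $M$. We may
assume that the value is not $\bot$. Variables, constructors and abstractions are
immediate. For a case expression, the induction hypothesis reduces the tested
program to a constructor term with related arguments, and then applies to the
selected clause.

For $M\,N$, $M\sapp N$ and $\rec M$ we have $\val M\eta=\Fun(f)$. So
$M\theta\st^*\lambda u.L$, where $e\lhd N'$ implies $f(e)\lhd L[N'/u]$. The three
programs reduce to $L[N'/u]$, with $N'$ respectively $N\theta$, the w.h.n.f.\ of
$N\theta$ (which exists because $\bot\neq\val N\eta\lhd N\theta$), and
$\rec M\theta$. This settles the first two. For the third it gives
$f^k(\bot)\lhd\rec M\theta$ by induction on $k$, and we take the supremum.

Thus $\val M\lhd M$ for closed $M$, which implies the lemma.
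\end{proof}

\subsection{Computational adequacy}

The nondeterministic relation $\pst$ is generated by five kinds of steps.
\begin{itemize}
\item[(p1)] $M\pst M'$ if $M\st M'$.
\item[(p2)] $\Amb(M_1,M_2)$ makes a $\st$-step in one of its arguments.
\item[(p3)] $\Amb(M_1,M_2)\pst M_i$ if $M_i$ is a w.h.n.f.
\item[(p4)] $C(\vec M)\pst C(\vec M')$ if $C$ is a data constructor and
$M_i\pst M_i'$ for all $i$.
\item[(p5)] $\lambda u.M\pst\lambda u.M$.
\end{itemize}
The \emph{computations}, or fair sequences, form the largest set of infinite
$\pst$-sequences with the following two properties. If all steps from some term
$\Amb(M_1,M_2)$ on are of kind (p2), then neither $M_i$ has a w.h.n.f. If all
terms from some point on begin with the same data constructor, then the sequences
formed by their arguments are computations. Every tail of a computation is a
computation.

The evaluated part $M_D\in D$ of a program is given by
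$C(\vec M)_D=C((M_1)_D,\dots,(M_k)_D)$ for data constructors $C$, by
$(\lambda u.M)_D=\val{\lambda u.M}$, and by $M_D=\bot$ otherwise. Inspection of
(p1)--(p5) shows that it increases along $\pst$. The \emph{limit} of a computation
$(M_i)_i$ is $\bigsqcup_i(M_i)_D$.

\begin{thm}[Adequacy]\label{thm-adequacy}
The limit of every computation of $M$ lies in $\data(\val M)$.
\end{thm}

\begin{proof}
We use coinduction on the set of pairs $(\val{M_0},d)$ such that $d$ is the limit
of a computation $(M_i)_i$. If no $M_i$ is a w.h.n.f., all steps are of kind (p1).
Then $d=\bot$, and $\val{M_0}=\bot$ by (O) and Lemma~\ref{lem-whnf}, so (d1)
holds. Otherwise we drop the steps before the first w.h.n.f., which changes
neither value nor limit.

If $M_0$ is now an abstraction, (d1) holds. If it begins with a data constructor,
all steps are of kind (p4), and the computations of the arguments give (d2). Let
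$M_0=\Amb(N_1,N_2)$. If all steps are of kind (p2), then $d=\bot$, and
$\val{N_1}=\val{N_2}=\bot$ by fairness and Lemma~\ref{lem-whnf}. If not, a step
(p3) selects the w.h.n.f.\ $W$ of some $N_i$. Then $\val{N_i}=\val W\ne\bot$, and
the remaining sequence is a computation of $W$ with limit $d$. Either way (d3)
holds.
\end{proof}

\section{CFP and realizability}\label{sec-cfp}

\subsection{CFP}

Fix a many-sorted first-order language. Formulas and predicates are given by
\begin{align*}
A,B&::= s=t\mid P(\vec t)\mid A\land B\mid A\lor B\mid A\to B\mid\forall x\,A
  \mid\exists x\,A\mid B|_A\mid\Conc B\\
P&::= \text{constant}\mid X\mid\lambda\vec x\,A\mid\mu\Phi\mid\nu\Phi,
  \qquad\qquad \Phi::=\lambda X\,P .
\end{align*}
We regard formulas as predicates of empty arity, and call both
\emph{expressions}. A position is \emph{strictly positive} (s.p.) if it is not
inside the premise $A$ of any $A\to B$ or $B|_A$. In an operator
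$\Phi=\lambda X\,P$, the variable $X$ has the arity of $P$ and occurs only at
s.p.\ positions. We write $\Phi(P')$ for $P[P'/X]$, $\Box$ for $\mu$ or $\nu$, and
$P\subseteq P'$ for $\forall\vec x\,(P(\vec x)\to P'(\vec x))$. Also
$\False=\mu(\lambda X\,X)$ and $\neg A=A\to\False$.

As a tool for the proof, we allow expressions to contain \emph{parameters}. A
parameter $Z$ is a predicate symbol with an arity, a \emph{kind} (Harrop or
non-Harrop) and a type $\tau(Z)$, which is $\one$ if $Z$ is Harrop. A free
predicate variable $X$ counts as a non-Harrop parameter whose type is a variable
$\alpha_X$. In the \emph{size} of an expression, a parameter counts as one symbol
and object terms are ignored.

An expression is \emph{definitely non-Harrop} (d.n.h.) if it has $\lor$, a
restriction or $\Conc$ at an s.p.\ position. It is \emph{Harrop} if it is not
d.n.h.\ and has no non-Harrop parameter at an s.p.\ position. This gives every
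expression a kind. The following expressions are \emph{strict}:
\begin{itemize}
\item Harrop expressions and disjunctions;
\item conjunctions in which both conjuncts are d.n.h., or one is strict and
d.n.h., or one is Harrop and the other strict;
\item implications with a d.n.h.\ premise;
\item quantifications, abstractions, applications $P(\vec t)$ and fixed points
whose body is strict.
\end{itemize}
We consider only \emph{well-formed} expressions, in which the formula $B$ is
strict in every $B|_A$ and $\Conc B$.

The rules of $\CFP$ are those of intuitionistic natural deduction with equality,
those of Table~\ref{tab-rules}, and closure, induction, coclosure and coinduction:
\[
\Phi(\mu\Phi)\subseteq\mu\Phi\qquad
\frac{\Phi(P)\subseteq P}{\mu\Phi\subseteq P}\qquad
\nu\Phi\subseteq\Phi(\nu\Phi)\qquad
\frac{P\subseteq\Phi(P)}{P\subseteq\nu\Phi}.
\]
In addition there is a set of \emph{axioms}, which are closed formulas without
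$\lor$, restriction and $\Conc$. A \emph{model} is a structure with nonempty
carriers in which the axioms are true, $\mu$ and $\nu$ being read as least and
greatest fixed points.

\begin{table}[t]
\centering\small
\renewcommand{\arraystretch}{1.2}
\begin{tabular}{llll}
\hline
Rule & Premises & Conclusion & Program\\
\hline
Rest$^+$ & $A\to B_0\lor B_1$,\ \ $\neg A\to B_0\land B_1$ & $(B_0\lor B_1)|_A$
 & $\caseof M\{\Left(u)\to\Left(\Nil);$\\
 & ($A,B_0,B_1$ Harrop) & & \qquad$\Right(u)\to\Right(\Nil)\}$\\
Rest-bind & $B|_A$,\ \ $B\to(B'|_A)$ & $B'|_A$ & $G\sapp M$\\
Rest-return & $B$ & $B|_A$ & $M$\\
Rest-antimon & $B|_A$,\ \ $A'\to A$ & $B|_{A'}$ & $M$\\
Rest-mp & $B|_A$,\ \ $A$ & $B$ & $M$\\
Rest-efq & & $B|_{\False}$ & $\bot$\\
Rest-stab & $B|_A$ & $B|_{\neg\neg A}$ & $M$\\
Conc-lem & $B|_A$,\ \ $B|_{\neg A}$ & $\Conc B$ & $\Amb(M,N)$\\
Conc-return & $B$ & $\Conc B$ & $\Amb(M,\bot)$\\
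Conc-mp & $\Conc A$,\ \ $A\to B$ & $\Conc B$
 & $\caseof M\{\Amb(u,v)\to$\\
 & & & \qquad$\Amb(G\sapp u,G\sapp v)\}$\\
\hline
\end{tabular}
\medskip
\caption{Rules for restriction and concurrency. The last column is used in
Lemma~\ref{lem-rules}: $M$ and $N$ are the programs for the first and second
premise, and $G=\lambda w.\,N\cdot w$.}
\label{tab-rules}
\end{table}

\subsection{Types of expressions}

Harrop expressions have the type $\one$. For the others,
\begin{gather*}
\tau(A\lor B)=\tau(A)+\tau(B),\qquad\tau(A\land B)=\tau(A)\times\tau(B),\qquad
\tau(A\to B)=\tau(A)\Rightarrow\tau(B),\\
\tau(B|_A)=\tau(B),\qquad\tau(\Conc B)=\Am(\tau(B)),\qquad
\tau(\Box(\lambda X\,P))=\fix{\alpha_X}\tau(P),
\end{gather*}
except that a Harrop conjunct or premise is omitted, leaving the type of the other
component. Quantifiers, abstraction and application do not change the type.

\begin{lem}\label{lem-syntax}
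\begin{enumerate}
\item Strictness, and hence well-formedness, is preserved if a non-Harrop
parameter is replaced by any predicate, or a Harrop parameter by a Harrop
predicate.
\item Types of strict expressions are determined, and all types $\tau(P)$ are
regular.
\item Let $K=\Box\Phi$. Then $\Phi(K)$ has the kind of $K$. If $K$ is non-Harrop,
$\tau(\Phi(K))$ is the unfolding of $\tau(K)$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) Such substitutions preserve being Harrop and being d.n.h., and hence each
clause for strictness.

(2) A strict expression has type $\one$, or a sum, product or function type, or
it inherits its type from a smaller strict expression, possibly with a
$\mathbf{fix}$ in front. So its type is determined. It remains to check
$\fix{\alpha_X}\tau(P)$ for non-Harrop $\Box(\lambda X\,P)$. The variable
$\alpha_X$ is not to the left of $\Rightarrow$, since $X$ is s.p. Suppose that
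$\tau(P)$ were $\alpha_X$ preceded only by $\mathbf{fix}$ binders. Restrictions
have determined types, so $P$ would be built from $X$ by quantifiers,
abstractions, applications, fixed points, Harrop conjuncts and Harrop premises
alone. Then $\Box(\lambda X\,P)$ would be Harrop.

(3) Let $\Phi=\lambda X\,P$. Both $K$ and $\Phi(K)$ are non-Harrop exactly if $P$
is d.n.h.\ or has a non-Harrop parameter other than $X$ at an s.p.\ position. In
that case substituting $K$ for $X$ changes no kinds, so
$\tau(\Phi(K))=\tau(P)[\tau(K)/\alpha_X]$.
\end{proof}

A \emph{copy} of a predicate $P$ is a fresh parameter with the arity, kind and
type of $P$.

\subsection{Realizability}

The following notation, for a pair of formulas $A,B$, contains all the case
distinctions caused by Harrop formulas. We use it both for programs and for
elements of $D$.
\[
\renewcommand{\arraystretch}{1.2}
\begin{array}{l|lll}
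 & A,B\text{ non-Harrop} & \text{only $A$ Harrop} & B\text{ Harrop}\\\hline
a\otimes b & \Pair(a,b) & b & a\\
\mathsf{fst}\,c & \caseof c\{\Pair(u,v)\to u\} & \Nil & c\\
\mathsf{snd}\,c & \caseof c\{\Pair(u,v)\to v\} & c & \Nil\\
c\cdot a & c\,a & c & \Nil\\
\lam u.M & \lambda u.M & M[\Nil/u] & \Nil\\
c\text{ is \emph{proper}} & c:\tau(A\to B),\ c\ne\bot & c:\tau(B) & c=\Nil
\end{array}
\]

An \emph{interpretation} consists of a model, values for the object variables,
subdomains for the type variables, and for each parameter $Z$ a set $\R(Z)$ of
pairs $(\vec x,a)$ with $a\in D$. Here $a$ must be $\Nil$ if $Z$ is Harrop. The
interpretation is \emph{typed} if always $a:\tau(Z)$. By recursion on size we
define a relation $\R(P)$ for every expression. For a formula we write $a\re A$,
read `$a$ realizes $A$'.

An equation, or a predicate constant applied to terms, has the single realizer
$\Nil$ if it is true, and none otherwise. Further,
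$\R(\lambda\vec x\,A)=\{(\vec x,a)\mid a\re A\}$, and
\begin{align*}
c\re P(\vec t)&\iff(\vec t,c)\in\R(P)\\
c\re A\lor B&\iff c=\Left(a)\text{ with }a\re A,\text{ or }
   c=\Right(b)\text{ with }b\re B\\
c\re A\land B&\iff c=a\otimes b\text{ with }a\re A\text{ and }b\re B\\
c\re A\to B&\iff c\text{ is proper and }c\cdot a\re B\text{ for all }a\re A\\
c\re\forall x\,A\ \ (\exists x\,A)&\iff c\re A\text{ for all (some) values of }x\\
c\re B|_A&\iff c:\tau(B),\ \ c\ne\bot\text{ if $A$ is realizable, and }
   c\re B\text{ if }c\ne\bot\\
c\re\Conc B&\iff c=\Amb(a_1,a_2)\text{ with }a_1,a_2:\tau(B)
   \text{ not both }\bot,\text{ and }a_i\re B\text{ if }a_i\ne\bot .
\end{align*}
For $K=\Box\Phi$, take a copy $Z$ of $K$, and let $\hat\Phi(Q)$ be $\R(\Phi(Z))$
when $\R(Z)=Q$. The map $\hat\Phi$ is monotone because $Z$ is s.p., and $\R(K)$ is
its least ($\mu$) or greatest ($\nu$) fixed point.

A Harrop expression has no realizer other than $\Nil$. Expanding the table gives
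exactly the realizability clauses of \cite{BT23}, where $\Nil\re A$ is written
$\mathbf H(A)$ for Harrop $A$.

\begin{lem}\label{lem-real}
\begin{enumerate}
\item Let $Z$ be a copy of $P$. Then $E[P/Z]$ has the kind and type of $E$, and it
has the realizers that $E$ has when $\R(Z)=\R(P)$. In particular
$\R(\Phi(K))=\R(K)$ for $K=\Box\Phi$.
\item $\bot$ realizes no strict expression.
\item In a typed interpretation, $(\vec x,a)\in\R(P)$ implies $a:\tau(P)$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) The definitions refer to a subexpression only through its kind, type and
realizers. So this follows by induction on the size of $E$.

(2) We use induction on size. A realizer of a strict expression is a constructor
term, or is proper in the sense of the first column of the table, or realizes a
smaller strict expression. For a non-Harrop fixed point $K=\Box\Phi$, that
expression is $\Phi(Z)$, with $Z$ a copy of $K$ and $\R(Z)=\R(K)$.

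(3) By (A) it suffices to show $\pi_na:\tau(P)$. We use lexicographic induction on
$n$, $\ell(\tau(P))$ and the size of $P$. The claim is trivial if $n=0$ or $P$ is
Harrop. For parameters, implications, restrictions and $\Conc$, the typing of $a$
is assumed or is part of the definition. For a disjunction, or a conjunction of
non-Harrop formulas, $a$ is a constructor applied to realizers of the components,
and we pass to $n-1$. For quantifiers, abstraction, application and conjunction
with a Harrop formula, we pass to a smaller expression of the same type. For
$P=\Box\Phi$ we pass to $\Phi(P)$. It has the same realizers by (1), and by
Lemma~\ref{lem-syntax}(3) its type has the same denotation and a shorter prefix.
\end{proof}

\section{Extraction of programs from proofs}\label{sec-pe}

\subsection{Soundness of extracted programs}

Attach a program variable $u_i$ to each formula $A_i$ of a context $\Gamma$. A
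\emph{witness} of $\Gamma\vdash A$ is a program $M$ such that
$\vec u:\tau(\Gamma)\vdash M:\tau(A)$ is derivable, and $\val M\eta\re A$ holds in
every typed interpretation and for every $\eta$ with $\eta(u_i)\re A_i$ for all
$i$. Lemma~\ref{lem-real} has two consequences.
\begin{itemize}
\item[(W1)] Such an $\eta$ respects types. So by (T), the value of a well-typed
program automatically meets the typing conditions in the realizability clauses.
\item[(W2)] If $Z$ is a copy of $P$, a witness of $\Gamma\vdash A$ is also one of
$\Gamma[P/Z]\vdash A[P/Z]$, because $\R(Z)=\R(P)$ is a typed interpretation of $Z$.
\end{itemize}

\begin{lem}\label{lem-rules}
For each axiom, and each rule other than induction and coinduction, a witness of
the conclusion can be constructed from witnesses of the premises.
\end{lem}

\begin{proof}
All programs below have the required types, by the definition of $\tau$ and
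Lemma~\ref{lem-syntax}. So (W1) applies.

\emph{Axioms.} Consider formulas without $\lor$, restriction, $\Conc$ and
non-Harrop parameters, and read each Harrop parameter $Z$ as the set
$\{\vec x\mid(\vec x,\Nil)\in\R(Z)\}$. For these formulas, the clauses for
$\Nil\re A$ are the clauses for truth. Hence $\Nil$ witnesses the axioms and $t=t$.
Also $\False$ has no realizer, so $\neg A$ is realizable, by $\Nil$, exactly if
$A$ is not.

\emph{First-order rules.} An assumption is witnessed by its variable. For $\land$
we use $M\otimes N$, $\mathsf{fst}\,M$ and $\mathsf{snd}\,M$. For $\lor$ we use
$\Left(M)$, $\Right(M)$ and a case expression. For $\to$ we use $\lam u.M$ and
$M\cdot N$. Elimination of $\exists$ is witnessed by $(\lambda u.N)M$. The other
quantifier rules and the congruence rule for equality keep the witness of the main
premise. Each case is immediate from the corresponding realizability clause. For
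$\to$-introduction, observe that in all three columns of the table the value $c$
of $\lam u.M$ is proper, and $c\cdot a=\val M\eta[u\mapsto a]$ for $a\re A$.

\emph{Closure and coclosure} are witnessed by $\lam u.u$, by
Lemmas~\ref{lem-syntax}(3) and~\ref{lem-real}(1).

\emph{Restriction and concurrency.} The programs are listed in
Table~\ref{tab-rules}. Let $m$ be the value of $M$.
\begin{itemize}
\item Rest$^+$: If $A$ is realizable, $m$ realizes $B_0\lor B_1$ and is returned
unchanged. If not, $\Nil$ realizes both $B_i$, so every possible result other than
$\bot$ realizes $B_0\lor B_1$.
\item Rest-bind: If $m=\bot$, then $A$ is not realizable and the result $\bot$ is
correct. Otherwise $m\re B$, and the result $\val N\eta\cdot m$ realizes $B'|_A$.
\item Rest-return and Conc-return: $m\ne\bot$ by Lemma~\ref{lem-real}(2).
\item Rest-antimon, Rest-mp, Rest-efq and Rest-stab follow directly from the clause
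for restriction. For the last, $\neg\neg A$ is realizable exactly if $A$ is.
\item Conc-lem: Each argument of $\Amb$ is $\bot$ or realizes $B$. One of $A$ and
$\neg A$ is realizable, so one argument is not $\bot$.
\item Conc-mp: An argument $\bot$ of $m$ is mapped to $\bot$. Any other argument
realizes $A$ and is mapped to a realizer of $B$, which is not $\bot$ by
Lemma~\ref{lem-real}(2).\qedhere
\end{itemize}
\end{proof}

Call an operator $\Phi$ \emph{functorial} if, for all parameters $Y,Y'$ of its
arity, we can construct a witness of $Y\subseteq Y'\vdash\Phi(Y)\subseteq\Phi(Y')$.
By (W2), the same then holds for arbitrary predicates in place of $Y$ and $Y'$.

\begin{lem}\label{lem-ind}
If $\Phi$ is functorial, then a witness of the premise of induction or coinduction
for $\Phi$ yields a witness of the conclusion.
\end{lem}

\begin{proof}
Let $S$ witness the premise in the context $\Gamma$. Let $K$ be the fixed point in
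question and $Z$ a copy of $K$. The predicates $K$, $Z$ and $\Phi(Z)$ have the same
kind, and the same type up to unfolding. So properness and the operation $\cdot$
mean the same for all three.

\emph{Induction.} Let $T$ witness $Z\subseteq P\vdash\Phi(Z)\subseteq\Phi(P)$, with
variable $f$ for the assumption. By Lemma~\ref{lem-rules},
$U=\lam u.\,S\cdot(T\cdot u)$ witnesses
\[
\Gamma,\ Z\subseteq P\ \vdash\ \Phi(Z)\subseteq P .
\]
We claim that $\rec(\lambda f.U)$, which has type $\tau(K\subseteq P)$, witnesses
$\Gamma\vdash K\subseteq P$. Fix a typed interpretation and an environment $\eta$
realizing $\Gamma$. The value $c$ of the program satisfies
$c=\val U\eta[f\mapsto c]$. It is proper, because it is well typed and $U$ has the
form $\lam u.\dots$ Interpret $Z$ by
\[
Q=\{(\vec x,a)\in\R(K)\mid c\cdot a\re P(\vec x)\},
\]
which is typed by Lemma~\ref{lem-real}(3). Then $c$ realizes $Z\subseteq P$, and
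hence, being the value of $U$ at $f=c$, it realizes $\Phi(Z)\subseteq P$. Together
with $\hat\Phi(Q)\subseteq\hat\Phi(\R(K))=\R(K)$, this says
$\hat\Phi(Q)\subseteq Q$. Therefore $\R(K)\subseteq Q$, that is,
$c\re K\subseteq P$.

\emph{Coinduction.} Let $T$ witness $P\subseteq Z\vdash\Phi(P)\subseteq\Phi(Z)$.
Then $U=\lam u.\,T\cdot(S\cdot u)$ witnesses
$\Gamma,\,P\subseteq Z\vdash P\subseteq\Phi(Z)$. As before, $\rec(\lambda f.U)$ has
the required type and a proper value $c$. Interpret $Z$ by
\[
Q=\{(\vec x,c\cdot a)\mid a\re P(\vec x)\},
\]
which is typed because $c$ and $a$ are. Then $c$ realizes $P\subseteq Z$, and hence
$P\subseteq\Phi(Z)$. This says $Q\subseteq\hat\Phi(Q)$. Therefore
$Q\subseteq\R(K)$, that is, $c\re P\subseteq K$.
\end{proof}

\begin{lem}\label{lem-functorial}
Every operator is functorial.
\end{lem}

\begin{proof}
Let $E$ be an expression, of any arity, in which $X$ occurs only at s.p.\
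positions. By induction on the size of $E$, we construct a witness of
$Y\subseteq Y'\vdash E[Y/X]\subseteq E[Y'/X]$. By Lemma~\ref{lem-rules} we may use
all rules except induction and coinduction.

The claim is trivial if $E$ is $X$ or does not contain $X$. Premises of
implications and restrictions do not contain $X$. So the first-order constructs
are handled by the induction hypothesis and first-order logic, a restriction by
Rest-return and Rest-bind, and $\Conc$ by Conc-mp.

Let $E=\Box\Psi$, and put $\Psi_0=\Psi[Y/X]$ and $\Psi_1=\Psi[Y'/X]$. The bodies of
these two operators are smaller than $E$, so both are functorial. Moreover, for
any predicate $P$ we have a witness of
\[
Y\subseteq Y'\ \vdash\ \Psi_0(P)\subseteq\Psi_1(P).
\]
To get it, take a copy $Z$ of $P$, apply the induction hypothesis to $\Psi(Z)$,
which is smaller than $E$, and use (W2). For $\Box=\mu$ choose $P=\mu\Psi_1$.
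Closure gives $\Psi_0(P)\subseteq P$, and Lemma~\ref{lem-ind} gives
$\mu\Psi_0\subseteq\mu\Psi_1$. For $\Box=\nu$ choose $P=\nu\Psi_0$. Coclosure gives
$P\subseteq\Psi_1(P)$, and Lemma~\ref{lem-ind} gives $\nu\Psi_0\subseteq\nu\Psi_1$.
\end{proof}

The constructions in the last three lemmas are purely syntactic. Recursion on
derivations therefore gives:

\begin{thm}[Soundness]\label{thm-sound}
From a $\CFP$ derivation of $\Gamma\vdash A$ one can compute a witness of
$\Gamma\vdash A$.\qed
\end{thm}

\subsection{Soundness of extracted data}

Call an expression \emph{plain} if it contains no restriction, no $\Conc$ and no
parameter (in particular, no free predicate variable). Following \cite{BT23}, a
$\CFP$ formula is \emph{admissible} if
\begin{itemize}
\item[(i)] free predicate variables, restrictions and $\Conc$ occur only at s.p.\
positions;
\item[(ii)] in each subformula $B|_C$ or $\Conc B$, the formula $B$ is non-Harrop
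and $C$ is Harrop;
\item[(iii)] each implication between two non-Harrop formulas lies within a plain
subexpression.
\end{itemize}
It is convenient to replace these conditions by a grammar.
\begin{itemize}
\item \emph{Tame types} are generated from type variables and closed $\Am$-free
types by $+$, $\times$, $\Am$ and $\mathbf{fix}$. Unfolding preserves tameness.
\item \emph{Tame expressions} are generated from plain expressions and non-Harrop
parameters of tame type by $\land$, $\lor$, quantifiers, abstraction, application
and fixed points, and by forming $H\to B$, $B|_H$ and $\Conc B$, where $H$ is plain
and Harrop and $B$ is tame and non-Harrop.
\end{itemize}
A tame expression is plain or non-Harrop.

Let $\rho^-$ be $\rho$ with every $\Am$ erased. This type is regular, since no
prefix is followed by a variable it binds. For tame $P$, let $P^-$ result from
erasing $\Conc$, turning $B|_H$ into $H\to B$, and replacing each parameter $Z$ by a
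non-Harrop parameter $Z^-$ of type $\tau(Z)^-$. Predicate variables stay as they
are.

\begin{lem}\label{lem-tame}
\begin{enumerate}
\item Admissible formulas are tame.
\item If $P$ is tame, then $P^-$ has the kind of $P$, the type $\tau(P)$ is tame,
and $\tau(P^-)=\tau(P)^-$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) Descend from the root, stopping at variables and plain subexpressions. Let $E$
be an expression passed on the way. By (i) and the strict positivity of operators,
$E$ has free variables, restrictions and $\Conc$ only at s.p.\ positions. So $E$ is
non-Harrop, and if it is an implication or a restriction, its premise is plain.
The remaining side conditions of the grammar are given by (ii) and (iii).

(2) First, a tame expression that is strict and non-Harrop is d.n.h. This is clear
if it is plain. Otherwise it is not an implication, because its premise would be
Harrop. Each other clause for strictness either makes it d.n.h.\ directly, or
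refers to a smaller tame, strict and non-Harrop expression at an s.p.\ position.

So in a tame expression, the body of every restriction and every $\Conc$ is d.n.h.
Hence an innermost s.p.\ occurrence of $\lor$, restriction or $\Conc$ must be a
$\lor$. It follows that $P$ is non-Harrop exactly if it has $\lor$ or a parameter
at an s.p.\ position, and this property is the same for $P$ and $P^-$. As kinds are
preserved, the two statements on types follow by induction along the grammar. In
the base case, plain expressions have closed $\Am$-free types.
\end{proof}

\begin{rem}
Condition (iii) is needed for the preservation of kinds. If $C$ is a plain
disjunction, $K=\nu(\lambda X\,\Conc(C\to X))$ satisfies (i) and (ii) and is
non-Harrop, but $K^-$ is Harrop. The corresponding lemma of \cite{BT23} is correct
as stated, although its proof there appeals only to (i) and (ii).
\end{rem}

The next lemma is all that we need to know about $\data$ and types.

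\begin{lem}\label{lem-datatype}
Let $\rho$ be closed and tame, $a:\rho$ and $d\in\data(a)$. Then $d:\rho^-$. If
$\rho$ is $\Am$-free, then $d=a$.
\end{lem}

\begin{proof}
By (A) and (D) it suffices to show $\pi_nd:\rho^-$, and $\pi_nd=\pi_na$ if $\rho$ is
$\Am$-free. We use lexicographic induction on $n$ and $\ell(\rho)$. The cases $n=0$
and $a=\bot$ are trivial.
\begin{itemize}
\item If $\rho$ is $\one$ or a function type, it is $\Am$-free by tameness, and
$d=a$.
\item If $\rho$ is a sum or a product, then $a=C(\vec a)$ and $d=C(\vec d)$ with
$d_i\in\data(a_i)$. Apply the induction hypothesis for $n-1$ to the components.
\item If $\rho=\Am(\sigma)$, then $\rho^-=\sigma^-$, and either $d=\bot$ or
$d\in\data(a_i)$ for some $a_i:\sigma$. Pass to $\sigma$, which has a shorter
prefix.
\item If $\rho=\fix\alpha\sigma$, pass to its unfolding. This has a shorter prefix,
and unfolding commutes with erasing $\Am$.\qedhere
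\end{itemize}
\end{proof}

\begin{thm}[Faithfulness]\label{thm-faith}
Let $A$ be an admissible formula without free predicate variables. If $a\re A$ and
$d\in\data(a)$, then $d\re A^-$.
\end{thm}

\begin{proof}
For a relation $Q$, put
$\data(Q)=\{(\vec x,d)\mid(\vec x,a)\in Q,\ d\in\data(a)\}$. By
Lemma~\ref{lem-tame}(1) it suffices to prove the following.

\smallskip\noindent\emph{Claim.} Let $P$ be tame, and suppose that each parameter
$Z$ of $P$ has a closed type and satisfies $\data(\R(Z))\subseteq\R(Z^-)$. Then
$\data(\R(P))\subseteq\R(P^-)$.
\smallskip

We use induction on the size of $P$, and Lemma~\ref{lem-tame}(2) throughout. Let $a$
be a realizer and $d\in\data(a)$.

If $P$ is plain, then $a:\tau(P)$ by Lemma~\ref{lem-real}(3), so $d=a$ by
Lemma~\ref{lem-datatype}, and $P^-=P$. Assume from now on that $P$ is not plain,
hence non-Harrop. Parameters are covered by the hypothesis. For quantifiers,
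abstraction, application and conjunction with a Harrop (hence plain) formula, the
induction hypothesis applies to the same $a$ and $d$. For disjunctions and the
remaining conjunctions it applies to the components of $a$ and $d$, by (d2).

If $P$ is $H\to B$ or $B|_H$, then $a:\tau(B)$, and $a\re B$ if $H$ is realizable.
By Lemma~\ref{lem-datatype}, $d:\tau(B^-)$. By the induction hypothesis,
$d\re B^-$ if $H$ is realizable. Thus $d\re H\to B^-$.

If $P$ is $\Conc B$, then $a=\Amb(a_1,a_2)$ with $a_1,a_2$ not both $\bot$. By (d3),
$d\in\data(a_i)$ for some $a_i\ne\bot$. Since $a_i\re B$, we get $d\re B^-$.

Finally let $P=\Box\Phi$ and $P^-=\Box\Psi$. If $Z$ is a copy of $P$, then $Z^-$ is
a copy of $P^-$, and $\Phi(Z)^-=\Psi(Z^-)$. The induction hypothesis for $\Phi(Z)$
therefore says that, for all relations $Q$ and $Q'$,
\[
\data(Q)\subseteq Q'\quad\text{implies}\quad
\data(\hat\Phi(Q))\subseteq\hat\Psi(Q').
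\]
For $\Box=\nu$, take $Q=\R(P)$ and $Q'=\data(Q)$. Then $Q'\subseteq\hat\Psi(Q')$,
so $Q'\subseteq\R(P^-)$. For $\Box=\mu$, take $Q'=\R(P^-)$, and let $Q$ be the
largest relation with $\data(Q)\subseteq Q'$. Then
$\data(\hat\Phi(Q))\subseteq Q'$, so $\hat\Phi(Q)\subseteq Q$ and
$\R(P)\subseteq Q$.
\end{proof}

\begin{thm}[Program Extraction]\label{thm-pe}
Let $A$ be an admissible formula without free predicate variables. From a $\CFP$
proof of $A$ one can compute a closed program $M$ with $\vdash M:\tau(A)$ such
that, in every model, all elements of $\data(\val M)$ realize $A^-$. In particular,
for every computation $M=M_0\pst M_1\pst\cdots$, the limit $\bigsqcup_i(M_i)_D$
realizes $A^-$.
\end{thm}

\begin{proof}
Let $M$ be the witness given by Theorem~\ref{thm-sound}. Any model extends to a
typed interpretation, with empty relations for the parameters, so $\val M\re A$.
Now apply Theorems~\ref{thm-faith} and~\ref{thm-adequacy}.
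\end{proof}

\begin{rem}
In \cite{BT23}, soundness and faithfulness are stated as provability in
$\mathrm{RCFP}$, a classical theory of s.p.\ (co)induction that is assumed to
contain the necessary domain theory. Our proofs can be read in the same way.
Recursion on syntax takes place on the meta-level, and each $\R(Z)$ becomes a
predicate variable. The inductions on $n$ in Lemmas~\ref{lem-real}(3)
and~\ref{lem-datatype} involve only finitely many expressions or types, namely the
parts of the given one with bound variables replaced by the fixed points that bind
them. So each is a single induction in the theory.
\end{rem}

\section{Conclusion}\label{sec-concl}

We have proved the Program Extraction Theorem using only one special property of
$D$, that each element is the supremum of its truncations.

For faithfulness, Lemma~\ref{lem-datatype} replaces several steps of \cite{BT23}:
the description of subdomains by compact elements, the two coinductive subdomains
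$\mathrm{Data}$ and $\mathrm{Reg}$, the construction showing that $\data(a)$ is
nonempty, the four-part lemma on data of compact elements, and the first two of
the three claims in the main proof. For soundness, Lemmas~\ref{lem-ind}
and~\ref{lem-functorial} replace the auxiliary calculus, the translation of proofs
into it, and the separate Harrop cases of (co)induction. Adequacy and faithfulness
do not depend on how $M$ was obtained, so they apply equally to the programs
extracted in \cite{BT23}.

\subsection{Related work}

The theorem, its division into three parts, and the definitions of the logic, the
language and realizability are due to Berger and Tsuiki \cite{BT23}. The conference
version \cite{BT22} treats admissible formulas without restrictions. We know of no
other proof. From \cite{BT23} we have also taken the programs of
Table~\ref{tab-rules} (up to the treatment of Harrop premises), the proof of
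Theorem~\ref{thm-adequacy}, and the argument for $\mu$ and $\nu$ in
Theorem~\ref{thm-faith}. The latter is an instance of the familiar transfer of
fixed points along a Galois connection.

Realizing (co)induction by recursion through a monotonicity witness is standard;
see \cite{BS12,BT21}. Our parameters extend a device of \cite{BT21}, where a
predicate variable is replaced by a constant in order to make it Harrop. That
paper also proves Lemma~\ref{lem-real}(3) for $\IFP$. Absorbing trivial
computational content into the notation resembles the conventions of
Schwichtenberg and Wainer \cite{SW12}.

The proof of Lemma~\ref{lem-whnf} is Pitts' method \cite{Pit96}. Reasoning about
recursive types through finite approximations goes back to the ideal model of
MacQueen, Plotkin and Sethi \cite{MPS86}, and is known in functional programming
as the approximation lemma \cite{HG01}. What is new here is the use of this
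principle for $\data$, and the uniform treatment of (co)induction by copies.

\end{document}
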